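# FREEZING THE FERMIONS OF BROKEN $U(1)_L$ GAUGE THEORIES IN FOUR DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine how far the fermions and scalars of a broken chiral $U(1)$ gauge theory can be lifted above the mass $M$ of its gauge boson. The integer charge matrix $\mathbb T$ and the number of flavours are arbitrary; we allow extra scalars, vector-like fermions and a non-chiral auxiliary gauge group. If ${\rm Tr}\,\mathbb T={\rm Tr}\,\mathbb T^3=0$, an explicit formula splits the fermions into blocks that can be made infinitely heavy at fixed $M$. Breaking the symmetry with a composite scalar then gives a unitary, renormalizable theory, with a limit in which the massive gauge boson is the only particle. If ${\rm Tr}\,\mathbb T^3\neq0$, we show that the largest gap attainable at weak coupling scales as $M/(g^3|{\rm Tr}\,\mathbb T^3|)$, instead of the usual $M/g$. The splitting extends to every anomaly-free representation of the Standard Model group.

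## 1. Introduction.

Quarks and charged leptons owe their masses to the field that also makes the $W$ and $Z$ massive. The two kinds of masses are therefore tied together, and a chiral fermion cannot simply be discarded by declaring it heavy. This raises three questions:

∗ can chiral fermions leave the spectrum while their gauge boson keeps a finite mass and coupling?

∗ can the symmetry-breaking scalar leave with them?

∗ how do the answers depend on the anomaly?

Machet [1] proposed that, in a $U(1)_L$ model with $N$ flavours, a generator obeying $\mathbb T^2=1$ and a composite scalar, everything but the massive gauge field is frozen and the anomaly disappears. His argument is made at leading order in $1/N$. We find in section 2 that his Lagrangian does not yield this spectrum, so that another mechanism is needed.

Two other lines of work bear on the problem. The first treats anomalous gauge theories as effective ones. Heavy fermions leave a Wess-Zumino term behind [2], and Yukawa masses of fermions with axial charges of order one cannot exceed about $4\pi M/g$ [3]. Preskill [4] estimated the cutoff of the abelian theory to be much higher, $64\pi^3M/(g^3|{\rm Tr}\,\mathbb T^3|)$. Craig, Garcia Garcia and Kribs [5] studied how small axial charges and many species raise the masses of anomaly-cancelling fermions. The charges of those fermions can be chosen, whereas ours are prescribed.

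The second line is symmetric mass generation, which goes back to Eichten and Preskill [6]. It is conjectured that any anomaly-free set of fermions can be gapped without breaking the symmetry [7, 8]. Razamat and Tong [9] did this for particular representations, including one Standard Model family, through supersymmetric confinement. Tong [8] described such phases at weak coupling by colour-flavour locking. On the lattice, Craig [10] has recently treated the $\mathbf{10}+\bar{\mathbf 5}$ of $SU(5)$. Thorngren, Preskill and Fidkowski [11] have treated a class of $U(1)$ charges which, as they note, misses the anomaly-free set $(1,5,9,-7,-8)$.

We borrow the locking mechanism from [8] and the use of small charges from [5]. Our first result is that one elementary locked model generates *all* anomaly-free $U(1)$ spectra. Any set of charges can then be traded for any other with the same anomalies. Iterating this trade lifts *prescribed* anomalous fermions to Preskill's scale, and a trace inequality shows that this scaling is optimal. To our knowledge these results, and their non-abelian extension, are new. None uses an expansion in $1/N$.

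## 2. The Wess-Zumino field of the constrained model.

Take $\mathbb T=1_N$. Let $\sigma_\mu$ be the gauge field, $\xi$ the Wess-Zumino field, and $\tilde H$ the modulus of the scalar, with $\langle\tilde H\rangle=v$. In the variable $A_\mu=\sigma_\mu-\partial_\mu\xi/(gv)$, the Lagrangian of [1] is

$$
\mathcal L=-\tfrac14F_{\mu\nu}^2+i\bar\Psi\gamma^\mu(\partial_\mu-igA_\mu P_L)\Psi+\tfrac12(\partial\tilde H)^2+\tfrac12g^2\tilde H^2A^2-V(\tilde H^2).\tag{1}
$$

The field $\xi$ enters only the constraints, which equate the complex scalar to a fermion bilinear. Impose them with a complex multiplier $me^{i\theta}$, which acts as a fermion mass. The $\xi$ equation is algebraic and ties $\xi$ to $\theta$. At leading order in $1/N$, with cutoff $\Lambda$ and $m\ne0$, the fermion loop gives at low momenta

$$
\mathcal L_2=-\tfrac Z4F_{\mu\nu}^2+\tfrac12g^2v^2A^2+\tfrac12f_m^2(gA-\partial\theta)^2,\qquad f_m^2\simeq\frac{Nm^2}{8\pi^2}\ln\frac{\Lambda^2}{m^2},\tag{2}
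$$

where $f_m$ is the standard one-loop decay constant [12] and $Z$ depends only logarithmically on $m$. Shifting $A$ by a gradient turns the last two terms into

$$
\tfrac12g^2(v^2+f_m^2)A^2+\tfrac12\,\frac{v^2f_m^2}{v^2+f_m^2}\,(\partial\theta)^2 .\tag{3}
$$

A massless scalar thus survives. Moreover $M^2=g^2(v^2+f_m^2)/Z$ grows with $m$, so that freezing the fermions freezes the gauge boson too. Dropping the derivative coupling of $\xi$ to the fermionic current would remove the massless scalar, but not this growth.

## 3. Extending the theory.

### 3.1 Definitions and results.

We work in flat space, with left-handed Weyl fermions. Let $q_1,\dots,q_N$ be the integer eigenvalues of $\mathbb T$, and put $k_1={\rm Tr}\,\mathbb T$ and $k_3={\rm Tr}\,\mathbb T^3$.

An *extension* of $\mathbb T$ is a theory of fermions and scalars with gauge group $U(1)\times\mathcal H$, such that:

- its $U(1)$ generator $\mathcal T$ has, on the fermions, the eigenvalues $q_i$, plus zeros and opposite pairs of rational charges;
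- $\mathcal H$ is semisimple and acts on the fermions through a self-conjugate representation, without global or mixed $U(1)\,\mathcal H^2$ anomaly;
- all couplings are renormalizable, except for the Wess-Zumino term that gauge invariance requires when $k_3\ne0$.

The second condition excludes the trivial solution of adding mirror fermions charged under a second $U(1)$.

Write the symmetric fermion mass matrix as $\mathcal M=\mathcal M_0+Y(\phi)$, with $Y$ linear in the canonical real scalars $\phi$. An extension has *strength* at most $\gamma$ if

$$
{\rm Tr}\,\mathcal C^2\le\gamma^2,\qquad {\rm Tr}\,Y(\phi)^\dagger Y(\phi)\le\gamma^2|\phi|^2 \tag{4}
$$

for all $\phi$ and for the coupling matrix $\mathcal C$ of any canonically normalized vector field. The first trace runs over Weyl fermions and complex scalars. Matter loops in boson propagators are then governed by $\gamma^2/16\pi^2$, whatever the number of species.

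Let $M$ be the mass of the lightest vector boson. Write its coupling matrix as $g_*Q$, with $Q=\mathcal T+X$ and $X$ a generator of $\mathcal H$. This defines its physical coupling $g_*$, which mixing may reduce below the $U(1)$ coupling $g$. From now on, $m$ is the lowest mass of all the other particles. We shall show the following.

- **(A)** If $k_1=k_3=0$, there is an extension, unitary and renormalizable to all orders, in which the fermions $q_i$ become infinitely heavy at fixed couplings and finite $M$. The $U(1)$ can be broken by a composite scalar, and a limit exists in which only the massive gauge boson remains.

- **(B)** If $k_3\ne0$, every extension of strength at most $\gamma$ obeys
$$
\frac mM\le\frac32\,\frac{\gamma^3}{g_*^3|k_3|}.\tag{5}
$$

- **(C)** For every $\mathbb T$, every $\gamma$, and every $g$ below a bound depending on them, there is an extension of strength at most $\gamma$ with $g/4\le g_*\le g$ and
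$$
\frac mM\ge10^{-3}\,\frac{\gamma^3}{g^3|k_3|}.\tag{6}
$$
For $k_3=0$ this is to be read as saying that $m/M$ can be made arbitrarily large at fixed $g$.

The masses in (B) and (C) are tree-level masses, and the constant in (6) is not optimized. Non-abelian groups are treated in section 6.

### 3.2 The upper bound.

Since $\mathcal H$ is semisimple and commutes with $\mathcal T$, the fermionic traces ${\rm Tr}\,X$ and ${\rm Tr}\,\mathcal T^2X$ vanish. So do ${\rm Tr}\,\mathcal TX^2$ and ${\rm Tr}\,X^3$, by hypothesis. Hence ${\rm Tr}\,Q=k_1$ and ${\rm Tr}\,Q^3=k_3$.

Let $\delta\phi$ be the variation of the vacuum under $Q$, so that $M=g_*|\delta\phi|$. Gauge invariance of the fermion mass term, together with (4), gives

$$
\Delta\equiv Q^t\mathcal M+\mathcal MQ=iY(\delta\phi),\qquad \|\Delta\|_2\le\gamma M/g_*,\tag{7}
$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. We may assume $m>0$. Multiply the identity

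$$
(Q^t)^3\mathcal M+\mathcal MQ^3=(Q^t)^2\Delta-Q^t\Delta Q+\Delta Q^2\tag{8}
$$

by $\mathcal M^{-1}$ and take the trace. The left side gives $2k_3$. By the Cauchy-Schwarz inequality, each of the three terms on the right is at most $\|\Delta\|_2\,{\rm Tr}\,Q^2/m$ in modulus. As ${\rm Tr}\,Q^2\le\gamma^2/g_*^2$, this proves (B).

*Remark:* likewise $2k_1={\rm Tr}\,\mathcal M^{-1}\Delta$. With $n_f$ Weyl fermions, this gives $2|k_1|\,m\le\sqrt{n_f}\,\gamma M/g_*$. For fixed fields and couplings, both hypotheses of (A) are therefore necessary.

## 4. Anomaly-free charges.

Put $s_q=z^q-z^{-q}$, and call $S=\sum_is_{q_i}$ the *content* of a set of fermions. Two sets have the same content exactly when they differ by neutral fermions and opposite pairs, which admit gauge-invariant masses. We shall use the identity

$$
s_as_bs_c=s_{a+b+c}+s_{a-b-c}+s_{-a+b-c}+s_{-a-b+c}.\tag{9}
$$

### 4.1 The elementary block.

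The block $B(a,b,c;d)$ has its own $SU(2)$ gauge field, of coupling $g_H$, and contains:

- four Weyl doublets $\psi_j$, of charges $u_j=(-a-b-c,\ -a+b+c,\ a-b+c,\ a+b-c)$;
- a scalar doublet $\phi$ of charge $2d$;
- eight Weyl singlets $\chi_j^\pm$, of charges $-(u_j\pm2d)$.

The number of fermion doublets is even and $\sum u_j=0$, so there is no global or mixed anomaly. The $SU(2)$ is asymptotically free. By (9), the content is

$$
(2-z^{2d}-z^{-2d})\sum_js_{u_j}=s_as_bs_c\,s_d^2,\tag{10}
$$

and it changes sign with $a$. The interactions are

$$
\mathcal L_B=-y\sum_j\left(\chi_j^+\,\phi^ti\tau_2\psi_j+\chi_j^-\,\phi^\dagger\psi_j+{\rm h.c.}\right)-\lambda\left(\phi^\dagger\phi-\tfrac12w^2\right)^2.\tag{11}
$$

In the vacuum $\phi=(w/\sqrt2,0)$, the sixteen Weyl fields form eight Dirac fermions of mass $yw/\sqrt2$. The one physical scalar has mass $\sqrt{2\lambda}\,w$. At $g=0$ the three vectors have mass $m_W=g_Hw/2$.

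The whole block is thus massive, and yet its vacuum is invariant under $\mathcal T-2d\,\tau_3$. This generator coincides with $\mathcal T$ on all $SU(2)$-invariant operators, so the $U(1)$ is unbroken. In gauge-invariant terms [13], the $\chi$'s pair with the composites $\phi\psi$ and $\phi^\dagger\psi$.

### 4.2 Decomposing the fermions into blocks.

Put $e_j=s_{j/2}^2=z^j+z^{-j}-2$. For positive integers $q$ and $l$, geometric summation gives

$$
\frac{s_q}{s_1}=q+\sum_{l=q-1,\,q-3,\,\ldots>0}e_l,\qquad
\frac{e_l}{e_1}=\sum_{|j|<l}(l-|j|)z^j=l^2+\sum_{j=1}^{l-1}(l-j)\,e_j .\tag{12}
$$

Insert the second formula into the first. Over the values of $l$ that occur, $\sum l^2=(q^3-q)/6$ and $\sum_{l>j}(l-j)=\lfloor(q-j)^2/4\rfloor$. Therefore

$$
s_q=q\,s_1+\frac{q^3-q}6\,s_1e_1+\sum_{j=1}^{q-1}\left\lfloor\frac{(q-j)^2}4\right\rfloor s_1e_1e_j .\tag{13}
$$

Summing over the flavours, with $s_{-q}=-s_q$, we obtain

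$$
S=k_1s_1+\frac{k_3-k_1}6\,s_1e_1+\sum_{j\ge1}n_j\,s_1e_1e_j,\qquad
n_j=\sum_{|q_i|>j}{\rm sgn}(q_i)\left\lfloor\frac{(|q_i|-j)^2}4\right\rfloor.\tag{14}
$$

By (10), $\pm s_1e_1e_j$ is the content of $B(\pm1,\frac12,\frac12;\frac j2)$. Its fermion doublets have charges $\pm(-2,0,1,1)$ and its scalar has charge $j$.

If $k_1=k_3=0$, take $|n_j|$ such blocks for each $j$, with the sign of $n_j$. Their total content is $S$. Add any neutral fermions and opposite pairs already present in $\mathbb T$, with bare masses of order $w$. The result is an extension of $\mathbb T$ with $\mathcal H=SU(2)^K$, where $K=\sum|n_j|$. All its particles except the $U(1)$ boson have masses proportional to $w$.

For $(1,5,9,-7,-8)$, formula (14) gives $(n_1,\dots,n_7)=(-1,-1,0,0,1,1,1)$. Five blocks suffice.

*Remark:* $s_1e_1e_j$ is also the content of an $SU(5)$ family whose $\bar{\mathbf 5}$ has charges $(-2,1,1,j,-j)$. Such restrictions are a known source of anomaly-free charges [14]. Eq. (14) shows that they generate all of them additively, which is a different statement from the nonlinear parametrization of [15].

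### 4.3 The gauge boson mass.

Suppose that a separate sector breaks the $U(1)$ at a scale $F$. With $r_\alpha=4gd_\alpha/g_H$ for block $\alpha$, the neutral vectors have the mass term

$$
\tfrac12g^2F^2\sigma^2+\tfrac12m_W^2\sum_\alpha(W^3_\alpha+r_\alpha\sigma)^2 .\tag{15}
$$

By eigenvalue interlacing, all masses but the lowest are at least $m_W$. Put $r^2=\sum r_\alpha^2$. The trial vector $W^3_\alpha=-r_\alpha\sigma$ bounds the lowest eigenvalue, and the exact eigenvector has $W^3_\alpha=-r_\alpha\sigma/(1-M^2/m_W^2)$. Thus

$$
0<M^2\le\frac{g^2F^2}{1+r^2},\qquad \frac{g^2}{g_*^2}=1+\frac{r^2}{(1-M^2/m_W^2)^2}.\tag{16}
$$

As $w\to\infty$, $g_*\to g/\sqrt{1+r^2}$ and $M\to g_*F$. Both stay finite.

### 4.4 Unitarity and renormalizability.

The theory has only operators of dimension at most four, and no gauge anomaly. Such a theory is renormalizable, and unitary on its physical states, to all orders of perturbation theory [16].

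Invariant counterterms absent from (11) do not alter the conclusions, provided their renormalized coefficients are small. The minimum is non-degenerate up to gauge transformations, and no block mass vanishes. Each doublet can be aligned by its own $SU(2)$, so the generator $\mathcal T-\sum_\alpha2d_\alpha\tau_3^\alpha$ remains unbroken by the blocks.

Integrating out the blocks gives a local Lagrangian invariant under the unbroken gauge group [17]. No loop order can therefore contribute a term proportional to $w^2$ to $M^2$. Scalar masses are fixed, as usual, by renormalization conditions. The term $f_m^2$ of eq. (3) has no counterpart.

### 4.5 The composite scalar field.

A Stueckelberg mass or an elementary Higgs field could supply $F$. To obtain it dynamically, we use one non-perturbative input: two-flavour QCD breaks $SU(2)_L\times SU(2)_R$ to its diagonal subgroup, with the pions as its only massless particles. Let $f$ be their decay constant and $\mu^3$ the magnitude of the condensate.

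Add such an $SU(3)$ theory, with massless quarks $\Theta=(U,D)$. Let the $U(1)$ act on $\Theta_L$ alone, by $\varepsilon\tau_3$; this adds no anomaly. As in technicolour with a scalar [18], add a field $\Phi=(H+i\varphi)/\sqrt2$ of charge $\varepsilon$, with *positive* mass squared $m_\Phi^2$, a negligible quartic coupling, and the renormalizable interaction

$$
-\frac h{\sqrt2}\left(H\,\bar\Theta\Theta+i\varphi\,\bar\Theta\gamma_5\tau_3\Theta\right).\tag{17}
$$

At low momenta its field equation sets $(H,\varphi)\propto(\bar\Theta\Theta,\ i\bar\Theta\gamma_5\tau_3\Theta)$. This is the composite doublet of [1] for the generator $\tau_3$.

Let $(\Sigma_1,\Sigma_2)$ be the first row of the $SU(2)$ chiral field. It has unit norm, charge $\varepsilon$, and kinetic term $\frac12f^2\sum|D\Sigma_i|^2$. Define $v=\sqrt2\,h\mu^3/m_\Phi^2$, and take $h\ll1$ with $v\sim f$, so that the chiral expansion applies. At leading order, up to a constant,

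$$
V=m_\Phi^2|\Phi|^2-h\mu^3(\Phi\Sigma_1^*+\Phi^*\Sigma_1)
=m_\Phi^2\Big|\Phi-\frac{v\,\Sigma_1}{\sqrt2}\Big|^2+\frac12m_\Phi^2v^2|\Sigma_2|^2 .\tag{18}
$$

The vacua form a single gauge orbit, on which $F^2=\varepsilon^2(f^2+v^2)$. The modulus of $\Phi$, the field $\Sigma_2$, and the relative phase of $\Phi$ and $\Sigma_1$ have masses $m_\Phi$, $m_\Phi v/f$ and $m_\Phi\sqrt{1+v^2/f^2}$. The common phase becomes the longitudinal polarization of the gauge boson $A_\mu$.

Now let $\varepsilon\to0$ and scale $f$, $m_\Phi$ and $w$ as $1/\varepsilon$, at fixed dimensionless couplings. Then $M$ stays finite while every other mass diverges. The breaking sector depends on the gauge boson only through $\varepsilon A_\mu$. Its mass term $\varepsilon^2f^2A^2$ survives, but its operators of dimension four or more carry no positive power of $f$ and vanish. Only the massive gauge boson remains, which completes (A).

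## 5. Anomalous charges.

We now prove (C), taking first $k_3\neq0$. We use blocks to trade $\mathbb T$ for fermions that can take their masses from scalars of very small charge. The difficulty is that the blocks contribute to the trace in (4).

Call the sum of the squared charges of all Weyl and complex scalar components the *weight*. From section 4.1,

$$
{\rm weight}\;B(a,b,c;d)=16(a^2+b^2+c^2)+40d^2 .\tag{19}
$$

### 5.1 Moving the anomaly.

We use two sets of fermions to carry the anomalies:

- $P_a=8s_a-s_{2a}$, which has $(k_1,k_3)=(6a,0)$;
- the quartet (9), which has $(k_1,k_3)=(0,24abc)$.

Choose the integer $i$ with $2^i\le|k_3|<2^{i+1}$, and put $a_0=k_3/2^i$ and $c_0=2^i/24$. Then

$$
S-k_1P_{1/6}-s_{a_0}s_1s_{c_0}\tag{20}
$$

is anomaly-free and has rational charges. After a change of the unit of charge, section 4.2 writes it as a sum of blocks, whose weight depends on $\mathbb T$ only.

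*The linear anomaly.* The difference $P_{2a}-2P_a=10s_{2a}-s_{4a}-16s_a$ is anomaly-free. In units of $a$, eq. (14) gives $n_1=-2$ and $n_2=-1$. These three blocks have total weight $132a^2$. We can therefore replace each $P_{1/6}$ by $2^p$ copies of $P_{2^{-p}/6}$, using blocks of total weight

$$
\sum_{j=1}^p2^{j-1}\cdot132\,(2^{-j}/6)^2<2,\tag{21}
$$

however large $p$ is.

*The cubic anomaly.* From $s_{2a}=s_a(2+s_{a/2}^2)$ we get

$$
s_{2a}s_bs_{c/2}-s_as_bs_c=s_as_bs_{c/2}\left(s_{a/2}^2-s_{c/4}^2\right).\tag{22}
$$

By (10), the right side is the content of two blocks. Applying (22) to $a$ and then to $b$ replaces the quartet $(a,b,c)$ by $(2a,2b,c/4)$. By (19), the four blocks involved weigh at most $170a^2+74b^2+14c^2$.

After $l$ such steps the quartet is $(2^la_0,\,2^l,\,4^{-l}c_0)$. Since $|a_0|<2$, the terms in $a^2$ and $b^2$ add up to less than $754\cdot4^l/3$ for the blocks, and to less than $20\cdot4^l$ for the final quartet. All remaining contributions are bounded independently of $l$ and $p$, including that of the scalars introduced below. Hence

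$$
{\rm Tr}\,\mathcal T^2\le300\cdot4^l+C(\mathbb T).\tag{23}
$$

Take $g$ so small that $\gamma^2/(2g^2)$ exceeds both $300$ and $C(\mathbb T)$. Let $l$ be the largest integer with $300\cdot4^l\le\gamma^2/(2g^2)$. Then $g^2\,{\rm Tr}\,\mathcal T^2\le\gamma^2$.

By (9), the final quartet consists of two pairs, of total charges $\pm\varepsilon$ with $\varepsilon=2c_0/4^l$. The choices of $i$ and $l$ give

$$
25\,|k_3|\,g^2/\gamma^2\le\varepsilon\le200\,|k_3|\,g^2/\gamma^2 .\tag{24}
$$

### 5.2 The scalar fields.

A scalar of charge $\varepsilon$ can make the quartet massive. A scalar of charge $\varepsilon_0=2^{-p}/3$ can do so for each $P_{2^{-p}/6}$: its eight equal charges pair among themselves, and the ninth pairs with an added neutral fermion. This second scalar couples to $n=10|k_1|2^p$ Weyl fields.

By construction $\varepsilon=2^J\varepsilon_0$ with $J=p+i-2l-2$, which is positive for large $p$. To avoid a second Goldstone boson, we link the two scalars by a clockwork chain [19]. Introduce $\Phi_0,\dots,\Phi_J$, of charges $2^j\varepsilon_0$. Fix a mass $m_0$, and set

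$$
v_j=\Big(\frac32\Big)^{J-j}\frac{2m_0}\gamma,\qquad
V=m_0^2\sum_{j=0}^J\frac{(|\Phi_j|^2-v_j^2)^2}{v_j^2}+9m_0^2\sum_{j=1}^J\Big|\Phi_j-\frac{v_j}{v_{j-1}^2}\Phi_{j-1}^2\Big|^2 .\tag{25}
$$

All quartic couplings are below $\gamma^2$, and the zeros of $V$ form one gauge orbit.

Write $\Phi_j=v_j+(\rho_j+i\pi_j)/\sqrt2$. The first sum alone gives each $\rho_j$ a mass $2m_0$. The mass-squared matrix of the $\pi_j$ is $9m_0^2D^tD$, where $(D\pi)_j=\pi_j-\frac43\pi_{j-1}$ for $1\le j\le J$. The tridiagonal matrix $DD^t$ has diagonal entries $25/9$ and off-diagonal entries $-4/3$, so its eigenvalues are at least $25/9-8/3=1/9$. Apart from the single absorbed mode, all these scalars have masses of at least $m_0$.

Choose the Yukawa couplings so that the fermions coupled to $\Phi_J$ and $\Phi_0$ have mass $m_0$. The ratio ${\rm Tr}\,Y^\dagger Y/|\phi|^2$ is then

$$
\frac{4m_0^2}{2v_J^2}=\frac{\gamma^2}2\quad\text{for }\Phi_J,\qquad
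\frac{n\,m_0^2}{2v_0^2}=\frac{\gamma^2}8\,n\Big(\frac49\Big)^J\quad\text{for }\Phi_0 .\tag{26}
$$

The second expression decreases as $(8/9)^p$. We fix $p$ large enough to bring it below $\gamma^2$.

Although the $v_j$ are large, the breaking scale is small:

$$
F^2=2\sum_j(2^j\varepsilon_0v_j)^2\le\frac{8\varepsilon^2m_0^2}{\gamma^2}\sum_{j\ge0}\Big(\frac9{16}\Big)^j<\Big(\frac{5\varepsilon m_0}\gamma\Big)^2 .\tag{27}
$$

### 5.3 The gap and the fate of the anomaly.

In every block take $g_H^2=\gamma^2/3$, $y^2=\gamma^2/8$, $\lambda=\gamma^2/32$ and $w=4m_0/\gamma$. Give any leftover neutral or vector-like fermions the bare mass $m_0$. Then $m\ge m_0$.

For each block, ${\rm Tr}\,\mathcal C^2=\frac52g_H^2$ and ${\rm Tr}\,Y^\dagger Y=8y^2|\phi|^2$. The traces (4) have no cross terms, because different gauge factors are orthogonal and different scalars couple to different fermions. The strength is therefore at most $\gamma$.

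Eqs. (16), (24) and (27) give

$$
M\le gF\le10^3\,|k_3|\,g^3m_0/\gamma^3,\tag{28}
$$

which is (6).

The scalar doublets contribute $8\sum d_\alpha^2$ to ${\rm Tr}\,\mathcal T^2$, whence $r^2\le6$. For small $g$ we also have $M\le m_W/2$, and (16) then gives $g_*\ge g/4$.

If $k_3=0$, omit the quartet. The weight is then bounded by $C(\mathbb T)$, and $\varepsilon$ may be any number of the form $2^{-j}/3$. Eq. (27) gives $m/M\ge\gamma/(5g\varepsilon)$, which is unbounded at fixed $g$. This completes (C).

For $k_3\ne0$, gauge invariance is ensured as in [4] by the term

$$
\pm\frac{k_3g^2}{48\pi^2}\,\frac{\arg\Phi_J}{\varepsilon}\,F_{\mu\nu}\tilde F^{\mu\nu},\tag{29}
$$

with the sign that cancels the anomaly. By (24), its vertex is of order $\gamma^3/(16\pi^2m_0)$, the size of a one-loop effect at the scale $m_0$. Below that scale the heavy fermions induce a term with the opposite gauge variation [2]. What is left is an anomaly-free local theory of the massive gauge boson alone.

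For $\mathbb T=1_N$, the spectrum sought in [1] is thus realized up to energies of order $\gamma^3M/(g^3N)$. By (5), no extension of the same strength does parametrically better.

## 6. Non-abelian groups and beyond.

Replace $U(1)$ by a compact connected group $G$, and opposite pairs by real representations. Call a representation anomaly-free if ${\rm Tr}\,X={\rm Tr}\,X^3=0$ for all generators $X$, and if no $SU(2)$ factor has a Witten anomaly. We show the following.

- **(D)** If $G$ is a product of $U(1)$, $SU(2)$ and $SU(3)$ factors, every anomaly-free representation has a weakly coupled extension in which $G$ is unbroken and all other particles are massive.
- **(E)** For every $G$ there is an integer $\nu(G)\ge1$ such that $\nu(G)$ copies of any anomaly-free representation are gapped, up to real representations, by the confining theories of [9].

We work in the ring $R(G)$ of virtual characters, and write $\equiv$ for equality modulo real representations. Since $\bar x\equiv-x$, subtracting a block amounts to adding its conjugate. It therefore suffices to show that a representation lies in the subgroup generated by the blocks and the real representations.

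Let $\mathcal J$ be the ideal of virtual characters that vanish at the identity together with their first derivatives. It is spanned by the elements $A-\dim A$ with $\det A=1$. Indeed, if $A-A'\in\mathcal J$, one can add the inverse of their common determinant to both $A$ and $A'$.

### 6.1 The groups of the Standard Model.

Let $A$ and $B$ be representations of unit determinant and of dimensions $a$ and $3$. Under an auxiliary $SU(3)$ and $G$, take:

- fermions $\psi\in(\mathbf3,A)$ and $\psi'\in a\,(\bar{\mathbf3},1)$;
- fermions $\chi\in(1,\bar A\bar B)$ and $\chi'\in a\,(1,B)$;
- scalars $\phi\in(\mathbf3,\bar B)$.

The $SU(3)$ is vector-like, and $\det A=1$ cancels the mixed anomaly. Take the Yukawa couplings $\chi\phi^\dagger\psi+\chi'\psi'\phi$ and the quartic potential

$$
V=\lambda\|\phi^\dagger\phi-w^2\|_2^2+\lambda\|{\rm adj}\,\phi-w\phi^\dagger\|_2^2,\tag{30}
$$

where ${\rm adj}$ denotes the adjugate matrix.

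The zeros of $V$ are $\phi\in w\,SU(3)$, a single gauge orbit. The point $\phi=w\mathbb 1$ is invariant under $G$ combined with a gauge transformation. There, all the fermions and the eight auxiliary vectors are massive. The first term of (30) lifts the nine Hermitian fluctuations of $\phi$, and the second lifts its overall phase. The fermions of this block form

$$
3A+3a+\bar A\bar B+aB\equiv-(A-a)(B-3).\tag{31}
$$

Let $\mathcal J_0\subset\mathcal J$ be the ideal generated by all the $B-3$. By (31), blocks and real representations generate a subgroup $\mathcal F$ that contains $\mathcal J\mathcal J_0$, and hence $\mathcal J_0^2$. All anomalies vanish on $\mathcal F$. This is clear for real representations, and the products (31) vanish to fourth order at the identity.

For the groups in (D), $R(G)$ is a polynomial ring over $R_0=\mathbb Z[z_1^{\pm1},\dots,z_r^{\pm1}]$. Its generators are $\alpha_a=\mathbf2_a-2$ for each $SU(2)$, and $\beta_b=\mathbf3_b-3$ and $\bar\beta_b$ for each $SU(3)$. All of them lie in $\mathcal J_0$. Let $I\subset R_0$ be the ideal generated by the $t_i=z_i-1$. Then $I^2\subset\mathcal J_0$ as well, because for charge vectors $p$ and $q$

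$$
(z^p-1)(z^q-1)=(z^{p+q}+z^{-p-q}+1-3)-(z^p+z^q+z^{-p-q}-3).\tag{32}
$$

Modulo $\mathcal F$, an anomaly-free representation can thus be written

$$
x=x_0+\sum_ax_a\alpha_a+\sum_bx'_b\beta_b,\qquad x_0,\ x_a,\ x'_b\in R_0,\tag{33}
$$

where conjugation has removed the $\bar\beta_b$.

The mixed anomalies force the first derivatives of $x_a$ and $x'_b$ to vanish at $z=1$. The $SU(3)^3$ anomaly forces $x'_b(1)=0$, and the Witten anomaly forces $x_a(1)$ to be even. So $x'_b$ and $x_a-x_a(1)$ lie in $I^2$, while $x_a(1)\alpha_a\equiv0$. Both sums in (33) therefore belong to $\mathcal F$.

There remains $x_0=\sum_qN_qz^q$, which is anomaly-free. After subtracting a constant it lies in $I^2$. For $i\neq j$, the coefficient of $t_it_j$ in its expansion is $\sum N_qq_iq_j$. This is even, since it is congruent modulo 2 to $\sum N_qq_i^2q_j=0$.

Modulo $I^3$, the real elements $z^p+z^{-p}-2$ span all the $t_i^2$ and $2t_it_j$. We may therefore assume $x_0\in I^3$. Its cubic term is then $\frac16\sum N_q(q\cdot t)^3=0$, so that $x_0\in I^4\subset\mathcal J_0^2\subset\mathcal F$. This proves (D).

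### 6.2 Arbitrary groups.

Here we rely on the following result of [9, §2.2], itself based on [20]. Let $V$ have unit determinant and even dimension $d\ge6$. Consider the $\mathcal N=1$ symplectic gauge theory with $d-4$ colours, quarks in $V$, and singlets in $\Lambda^2\bar V$ coupled to the mesons. It confines with a gap and leaves $G$ unbroken.

Its fermions are equivalent to $b(V)=(d-4)V-\Lambda^2V$. Adding singlets to $V$ does not change this class, so the restriction on $d$ is harmless. Let $\mathcal F'$ be generated by the $b(V)$ and the real representations.

Define the Adams operation by $(\Psi x)(h)=x(h^2)$ for $h\in G$. For $W$ of dimension $e$ and $y=V-d$, the relation $2\Lambda^2V=V^2-\Psi V$ gives

$$
b(V)+b(W)-b(V+W)\equiv(V-d)(W-e),\qquad 2b(V)\equiv(\Psi-8)y-y^2 .\tag{34}
$$

So $\mathcal F'$ contains $\mathcal J^2$ and $(\Psi-8)\mathcal J$. In particular it contains $I_G^4$, where $I_G$ is the ideal of virtual dimension zero. Since $R(G)$ is a finitely generated ring, $R(G)/I_G^4$ is a finitely generated abelian group, and so is $R(G)/\mathcal F'$. Let $\nu(G)$ be the order of the torsion subgroup of the latter.

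There is an integer $L\ge4$ such that any virtual character vanishing to order $L$ at the identity has a nonzero multiple in $I_G^4$. To see this, note that the identity is the only common zero of $I_G^4$ on the complexified maximal torus. By the Nullstellensatz, some power of its maximal ideal lies in the ideal that $I_G^4$ generates among rational Laurent polynomials. Averaging over the Weyl group gives the claim.

Let $x$ be anomaly-free, with its dimension subtracted. Its Taylor series on the Lie algebra has no terms of degree 0, 1 or 3, and $\Psi$ multiplies the term of degree $k$ by $2^k$. Set

$$
P(\Psi)=\prod_{2\le k<L,\ k\ne3}(\Psi-2^k).\tag{35}
$$

Then $P(\Psi)x$ vanishes to order $L$, so it has a nonzero multiple in $\mathcal F'$. Also $P(\Psi)x-P(8)x\in(\Psi-8)\mathcal J\subset\mathcal F'$. Since $P(8)\ne0$, the class of $x$ is torsion, and $\nu(G)\,x\in\mathcal F'$. This proves (E).

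*Remark:* as $\mathcal F\subset\mathcal F'$, one can take $\nu=1$ for the groups in (D). Their anomaly-free representations can thus also be gapped by asymptotically free confinement, with no elementary expectation value.

## 7. Conclusion.

A broken chiral $U(1)$ theory can be reduced to its massive gauge boson for any finite number of flavours and any anomaly-free charges, while remaining unitary and renormalizable. With a cubic anomaly, the reduction holds up to a gap that scales as $M/(g^3|{\rm Tr}\,\mathbb T^3|)$, and no further at weak coupling.

The price is an auxiliary gauge sector and, to lift the symmetry-breaking scalar as well, small fractional charges. Our statements are perturbative, except for the two dynamical inputs named in sections 4.5 and 6.2, and the scalars of section 5 are elementary. We have not studied the transitions between these phases and those with massless fermions. Nor have we shown that $\nu(G)$ can be taken equal to one for a general group once all global anomalies vanish.
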